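\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

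\title[A short proof of Zhang's integral representation]{A short proof of Zhang's integral representation of the $L$-function for $\wt\SL_2\times\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Q.~Zhang showed that a Fourier--Jacobi period of an Eisenstein series on $G_2$ represents an $L$-function for $\wt\SL_2\times\GL_2$. We give a shorter proof. Using the seven-dimensional representation of $G_2$, we write the spherical section as an integral over $\GL_2$. The unramified calculation then comes down to one character integral attached to the quadratic form $y^2-rx$, which is evaluated by two linear substitutions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $F$ of characteristic different from $2$, with adele ring $\BA$, and a nontrivial character $\psi$ of $F\backslash\BA$. Take an irreducible genuine cuspidal representation $\wt\pi$ of the metaplectic group $\wt\SL_2(\BA)$ and an irreducible cuspidal representation $\tau$ of $\GL_2(\BA)$, with central character $\omega_\tau$. The Hilbert symbols $\chi_v=(\,\cdot\,,-1)_{F_v}$ define a quadratic character $\chi=\prod_v\chi_v$. This note is about an integral on the split group $G_2$, studied by Zhang \cite{Zh}, which represents a product of $L$-functions of $\wt\pi$ twisted by $\chi\otimes\tau$ and by $\chi\otimes\omega_\tau$.

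Write $\alpha$ and $\beta$ for the short and the long simple root. Let $P=MV$ and $P'=M'V'$ be the standard maximal parabolic subgroups, with $\beta$ a root of $M$ and $\alpha$ a root of $M'$. Both Levi factors are copies of $\GL_2$, and $P$ contains $J=\SL_2\ltimes V$. A function $\phi\in\CS(\BA)$ gives a theta series $\wt\theta_\phi$ on the double cover of $J(\BA)$. A section $f_s$ of $\Ind_{P'(\BA)}^{G_2(\BA)}(\tau\otimes\delta_{P'}^s)$ gives an Eisenstein series $E(g,f_s)$. For $\wt\varphi\in\wt\pi$, put
$$I(\wt\varphi,\phi,f_s)=\int_{\SL_2(F)\backslash\SL_2(\BA)}\int_{V(F)\backslash V(\BA)}\wt\varphi(g)\wt\theta_\phi(vg)E(vg,f_s)\,dv\,dg.$$
We give a new proof of the main theorem of \cite{Zh}.

\begin{thm}[Zhang]\label{thm:main}
The integral $I(\wt\varphi,\phi,f_s)$ converges absolutely and is Eulerian for $\Re(s)\gg0$, and it extends to a meromorphic function on $\BC$. Its local factor at an unramified place $v$ is
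$$\frac{L(3s-1,\wt\pi_v\times(\chi_v\otimes\tau_v))\,L(6s-5/2,\wt\pi_v\otimes(\chi_v\otimes\omega_{\tau_v}))}{L(3s-1/2,\tau_v)\,L(6s-2,\omega_{\tau_v})\,L(9s-7/2,\tau_v\otimes\omega_{\tau_v})}.$$
\end{thm}

The global assertions are Theorem \ref{thm:global}, and the local one is Proposition \ref{prop:unramified}. The unfolding in Section \ref{sec:global} is that of \cite{Zh} in substance, arranged so that one identity treats all three double cosets. The new argument is in Section \ref{sec:unramified}.

The main difficulty is a local integral of the spherical section over three root subgroups. In \cite[\S4]{Zh} its domain is cut up repeatedly according to the sizes of the variables. Each piece is evaluated by Iwasawa decompositions and commutator relations in $G_2$, and five lemmas lead to a formula with three cases. We use no subdivision of this kind and compute no Iwasawa decomposition in $G_2$. Instead we express the section through the characteristic function of the integral $7\times2$ matrices (Lemma \ref{lem:godement}), which produces the factor $L(3s-1/2,\tau_v)^{-1}$ at the outset. After a translation, the only nonlinear integrality condition is a bound on $y^2-rx$. The symmetries of this form show that the resulting integral is either zero or a power of the residue cardinality (Lemma \ref{lem:key}). The remaining sum telescopes, and partial fractions give the other four $L$-factors (Lemma \ref{lem:cauchy}).

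The integral $I(\wt\varphi,\phi,f_s)$ is modelled on Ginzburg's constructions \cite{Gi93,Gi95}, and Zhang records that Ginzburg knew the result. The calculation in \cite{Zh} follows the strategy of \cite{Gi95}, and it is the only earlier proof known to us. Other integrals for $\wt\Sp_{2n}\times\GL_m$ and $\Sp_{2n}\times\GL_m$ are due to Ginzburg, Rallis and Soudry \cite{GRS}. Yan \cite{Ya} evaluated the one for $\SL_2\times\GL_2$ directly, again by cutting up the domain.

Our tools are borrowed. Lemma \ref{lem:godement} is an instance of a Godement section, see \cite{GJ,Ja}. Pollack has used such sections to simplify unramified calculations, for orthogonal groups in \cite{Po1} and for a different integral on $G_2$ in \cite{Po2}. The averaging in Lemma \ref{lem:key} is the familiar device behind root exchange, and Lemma \ref{lem:cauchy} is a low rank form of Littlewood's Cauchy identity for symplectic characters \cite{Li}. We prove all three lemmas. Apart from standard facts on Chevalley groups and automorphic forms, we quote only the two rank one Whittaker formulas \eqref{eq:bfh} and \eqref{eq:shintani}, which \cite{Zh} quotes as well.

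\section{The group \texorpdfstring{$G_2$}{G2}}

\subsection{Roots and Weyl elements}
We keep the conventions of \cite{Zh}. Thus $\bx_\delta$ parametrizes the root subgroup $U_\delta$ of the Chevalley group $G_2$, and $w_\delta=\bx_\delta(1)\bx_{-\delta}(-1)\bx_\delta(1)$. The torus element $h(a,b)$ is the one on which $\alpha+\beta$ and $\alpha$ take the values $a$ and $b$. The elements $w=w_\beta w_\alpha$ and $\gamma=w^2$ rotate the root system as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
\delta&\alpha&\beta&\alpha+\beta&2\alpha+\beta&3\alpha+\beta&3\alpha+2\beta\\ \hline
w\delta&-(\alpha+\beta)&3\alpha+2\beta&2\alpha+\beta&\alpha&-\beta&3\alpha+\beta\\
\gamma\delta&-(2\alpha+\beta)&3\alpha+\beta&\alpha&-(\alpha+\beta)&-(3\alpha+2\beta)&-\beta
\end{array}
\end{equation}
With $t(a)=h(a,a^{-1})$, one has $\gamma t(a)\gamma^{-1}=h(1,a)$ and $\gamma\bx_{\alpha+\beta}(r)\gamma^{-1}=\bx_\alpha(r)$.

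\subsection{Subgroups}
The elements of $V$ are
$$[r_1,\dots,r_5]=\bx_\alpha(r_1)\bx_{\alpha+\beta}(r_2)\bx_{2\alpha+\beta}(r_3)\bx_{3\alpha+\beta}(r_4)\bx_{3\alpha+2\beta}(r_5).$$
Those with $r_1=r_2=0$ form an abelian normal subgroup $Z$ of $J$. The group $\SL_2\subset M$ has diagonal torus $A=\{t(a)\}$ and upper unipotent subgroup $U_\beta$, which commutes with $U_{\alpha+\beta}$. The group $V'$ is generated by the $U_\delta$ with $\delta>0$ and $\delta\ne\alpha$, and its commutator subgroup is $U_{3\alpha+2\beta}$.

\subsection{The seven-dimensional representation}
The weights of this representation are, in the order that we shall use,
$$2\alpha+\beta,\quad\alpha+\beta,\quad\alpha,\quad0,\quad-\alpha,\quad-(\alpha+\beta),\quad-(2\alpha+\beta).$$
Take the $\BZ$-form generated by a highest weight vector \cite{St}, with a basis of weight vectors $e_\mu$. Set $e_\nu=0$ if $\nu$ is not a weight. For a weight $\mu\neq0$ and a root $\delta$,
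\begin{equation}\label{eq:string}
\bx_\delta(r)e_\mu=e_\mu\pm re_{\mu+\delta}\pm r^2e_{\mu+2\delta}.
\end{equation}
Indeed, $\mu$ is an end of its $\delta$-string, so the leading coefficient is $\pm w_\delta e_\mu$ whenever the left side depends on $r$. A middle term occurs only for $\mu=-\delta$. These middle coefficients span the zero weight lattice, and they agree up to sign because the Weyl group is transitive on the short roots.

The plane with basis $e_{2\alpha+\beta},e_{\alpha+\beta}$ is stable under $P'$, and $V'$ acts trivially on it. For a suitable sign of $e_{2\alpha+\beta}$, the action of $M'$ on this plane is the isomorphism $M'\cong\GL_2$ used in \cite{Zh}:
$$\bx_\alpha(r)\mapsto\begin{pmatrix}1&r\\&1\end{pmatrix},\qquad h(a,b)\mapsto\begin{pmatrix}ab&\\&a\end{pmatrix}.$$
We identify the two groups, so that $\delta_{P'}(m)=|\det m|^3$. Let $X(g)$ be the $7\times2$ matrix with columns $g^{-1}e_{2\alpha+\beta}$ and $g^{-1}e_{\alpha+\beta}$. Then
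\begin{equation}\label{eq:equivariance}
X(v'mg)=g^{-1}X(1)\,m^{-1}\qquad(v'\in V',\ m\in M',\ g\in G_2).
\end{equation}

We need $X$ on only one subgroup. Let $\zeta=[0,0,r_3,r_4,r_5]\in Z$. By \eqref{eq:table},
$$\gamma\zeta^{-1}\gamma^{-1}=\bx_{-(\alpha+\beta)}(\pm r_3)\,\bx_{-(3\alpha+2\beta)}(\pm r_4)\,\bx_{-\beta}(\pm r_5).$$
Apply this to $e_{2\alpha+\beta}$ and $e_{\alpha+\beta}$ using \eqref{eq:string}. No mixed terms occur, since their weights are not in the list. We get
\begin{equation}\label{eq:matrix}
{}^tX(\gamma\zeta\gamma^{-1})=\begin{pmatrix}1&0&y&0&0&-x&0\\0&1&z&y&0&y^2&x\end{pmatrix},\qquad y=r_3,\quad x=\pm r_4,\quad z=\pm r_5.
\end{equation}
Here the six undetermined signs have been absorbed into $x$, $z$ and the vectors $e_\alpha$, $e_0$, $e_{-(\alpha+\beta)}$, $e_{-(2\alpha+\beta)}$.

\subsection{The Weil representation}
The group $\wt\SL_2(\BA)\ltimes V(\BA)$ acts on $\CS(\BA)$ by the Weil representation $\omega_\psi$, with $V$ acting through its Heisenberg quotient. As in \cite[\S\S3--4]{Zh}, we have, both globally and locally,
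\begin{equation}\label{eq:weil}
\begin{split}
\omega_\psi([r_1,\dots,r_5])\phi(\xi)&=\psi\big(r_3-2r_2(\xi+r_1)\big)\phi(\xi+r_1),\\
\omega_\psi(\bx_\beta(b))\phi(\xi)&=\psi(b\xi^2)\phi(\xi),\\
\omega_\psi(t(a))\phi(\xi)&=\mu_\psi(a)|a|^{1/2}\phi(a\xi).
\end{split}
\end{equation}
The Weil factor $\mu_\psi$ satisfies $\mu_\psi^2=\chi$. We write $\psi_Z$ for the character $\psi(r_3)$ by which $Z$ acts. The theta series is $\wt\theta_\phi(vg)=\sum_{\xi\in F}\omega_\psi(vg)\phi(\xi)$.

\subsection{The Eisenstein series}\label{sec:eisenstein}
Induction from $P'$ is unnormalized. For a standard section $f_s$, put
$$E(g,f_s)=\sum_{\delta\in P'(F)\backslash G_2(F)}f_s(\delta g).$$
For $\Re(s)\gg0$, the series of absolute values converges and has moderate growth. The series continues meromorphically to $\BC$, and once a pole is cleared it has moderate growth locally uniformly in $s$. See \cite[II.1, IV.1]{MW}, and \cite{La} for smooth sections that are not $K$-finite.

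\section{A global integral}\label{sec:global}

Define the Whittaker coefficients
$$W_{\wt\varphi}(g)=\int_{F\backslash\BA}\wt\varphi(\bx_\beta(r)g)\psi(r)\,dr,\qquad W_{f_s}(g)=\int_{F\backslash\BA}f_s(\bx_\alpha(r)g)\psi(-2r)\,dr.$$

\begin{thm}\label{thm:global}
The integral $I(\wt\varphi,\phi,f_s)$ converges absolutely away from the poles of the Eisenstein series and is meromorphic on $\BC$. For $\Re(s)\gg0$ it equals the absolutely convergent integral
\begin{equation}\label{eq:unfolded}
\int_{U_\beta(\BA)\backslash\SL_2(\BA)}\int_{U_{\alpha+\beta}(\BA)\backslash V(\BA)}W_{\wt\varphi}(g)\,\omega_\psi(vg)\phi(1)\,W_{f_s}(\gamma vg)\,dv\,dg.
\end{equation}
For factorizable data, this is the product of the corresponding local integrals.
\end{thm}

\begin{proof}
For $j=vg\in J(\BA)$, put
$$\Theta(j)=\wt\varphi(g)\wt\theta_\phi(vg),\qquad\CW(j)=W_{\wt\varphi}(g)\,\omega_\psi(vg)\phi(1).$$
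The quotient $V(F)\backslash V(\BA)$ is compact, $\wt\varphi$ is rapidly decreasing and $\wt\theta_\phi$ has moderate growth. So $\Theta$ is rapidly decreasing on $J(F)\backslash J(\BA)$, and the first assertion follows from \S\ref{sec:eisenstein}.

Expand the theta series and use \eqref{eq:weil}. The term $\xi=0$ drops out because $\wt\varphi$ is cuspidal, and we find
\begin{equation}\label{eq:constant}
\int_{F\backslash\BA}\Theta(\bx_\beta(b)j)\,db=\sum_{\xi\in F}\omega_\psi(vg)\phi(\xi)\int_{F\backslash\BA}\wt\varphi(\bx_\beta(b)g)\psi(b\xi^2)\,db=\sum_{\xi\in F^\times}\CW(t(\xi)j).
\end{equation}
Under $j\mapsto\bx_{\alpha+\beta}(r)j$, the term indexed by $\xi$ is multiplied by the nontrivial character $\psi(-2\xi r)$.

By the Bruhat decomposition, $P'(F)\backslash G_2(F)/J(F)$ is in bijection with the three orbits of $w_\alpha$ on the short roots, a Weyl element $\delta$ corresponding to the orbit of $\delta(2\alpha+\beta)$. By \eqref{eq:table}, the elements $1,w,\gamma$ are representatives. Hence, for $\Re(s)\gg0$,
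$$I(\wt\varphi,\phi,f_s)=\sum_{\delta\in\{1,w,\gamma\}}\int_{J^\delta(F)\backslash J(\BA)}\Theta(j)f_s(\delta j)\,dj,\qquad J^\delta=J\cap\delta^{-1}P'\delta.$$
The group $R^\delta=J\cap\delta^{-1}V'\delta$ is normal in $J^\delta$, and $f_s(\delta j)$ is left invariant under $R^\delta(\BA)$. We may therefore replace $\Theta$ by its average over $R^\delta(F)\backslash R^\delta(\BA)$. From \eqref{eq:table},
$$R^1=V',\qquad R^w=U_\beta U_{\alpha+\beta}U_{3\alpha+2\beta},\qquad R^\gamma=U_\beta,\qquad J^\gamma=AU_\beta U_{\alpha+\beta}.$$
The average over the abelian group $R^w$ vanishes, as one sees by integrating \eqref{eq:constant} over $U_{\alpha+\beta}$. So does the average over $R^1$, in which $R^w$ is normal. For $\delta=\gamma$, the sum in \eqref{eq:constant} unfolds $A(F)$, and
\begin{equation}\label{eq:almost}
I(\wt\varphi,\phi,f_s)=\int_{U_\beta(\BA)U_{\alpha+\beta}(F)\backslash J(\BA)}\CW(j)f_s(\gamma j)\,dj.
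\end{equation}
Integrating first over $U_{\alpha+\beta}(F)\backslash U_{\alpha+\beta}(\BA)$ gives \eqref{eq:unfolded}.

To justify the last two steps, we check that \eqref{eq:almost} converges absolutely. On $U_\beta U_{\alpha+\beta}\backslash J$ we use the coordinates $j=t(a)\zeta\bx_\alpha(r)\kappa$, with $\zeta\in Z$ and $\kappa$ in the maximal compact subgroup of $\SL_2$. Conjugation by $t(a)$ has modulus $|a|^2$ on $U_\beta$ and $|a|$ on $U_{\alpha+\beta}$. Thus
\begin{equation}\label{eq:coordinates}
\begin{split}
dj&=|a|^{-3}\,d^\times a\,d\zeta\,dr\,d\kappa,\\
\CW(j)&=W_{\wt\varphi}(t(a)\kappa)\,\mu_\psi(a)|a|^{1/2}\,\psi_Z(\zeta)\,\omega_\psi(\kappa)\phi(a+r).
\end{split}
\end{equation}
After a shift of $s$ we may assume that $\tau$ is unitary, so that its cusp forms are bounded. Then $|f_s|\ll f^0_\sigma$, where $\sigma=\Re(s)$ and $f^0_\sigma$ is the spherical section induced from $\delta_{P'}^\sigma$. So \eqref{eq:almost} is dominated by a multiple of
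$$\int_{\BA^\times}\sup_\kappa|W_{\wt\varphi}(t(a)\kappa)|\,|a|^{3\sigma-5/2}\,d^\times a\ \cdot\int_\BA\int_{Z(\BA)}f^0_\sigma(\gamma\zeta\bx_\alpha(r))\,d\zeta\,dr.$$
The second factor is the Gindikin--Karpelevich integral for $\gamma$. It converges for $\sigma\gg0$, because the four negative roots in the last row of \eqref{eq:table} are opposite to roots of $V'$. For the first factor, note that
$$W_{\wt\varphi}(t(a)\bx_\beta(b)\kappa)=\psi(-a^2b)W_{\wt\varphi}(t(a)\kappa),$$
and that $\wt\varphi$ has finite level and is bounded together with its derivatives. Hence the supremum is bounded, has compact support in the finite adeles, and decays rapidly at the archimedean places. The first factor therefore converges for $3\sigma-5/2>1$, as a Tate integral does.

Finally, local Whittaker models are unique for $\GL_2$ and for $\wt\SL_2$, see \cite{JL,GHP,Wa}. For factorizable data the integrand of \eqref{eq:unfolded} is thus a product of local functions, and absolute convergence gives the Euler product.
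\end{proof}

\section{Unramified calculation}\label{sec:unramified}

From now on $F$ is a nonarchimedean local field of odd residue characteristic. Its ring of integers is $\fo$, its maximal ideal is $\fp=p\fo$, and $q=|\fo/\fp|$. The character $\psi$ has conductor $\fo$, and $\phi$ is the characteristic function of $\fo$. The groups $\fo$, $\fo^\times$, $\SL_2(\fo)$ and $\GL_2(\fo)$ have volume $1$. We take $\Re(s)\gg0$ throughout.

\subsection{Local Whittaker functions}\label{sec:data}
Let $\wt\pi$ be the unramified constituent of the representation unitarily induced from $\mu_\psi\eta$, where $\eta$ is an unramified character. Let $\tau$ be unramified, with Satake parameters $b_1,b_2$. Both are assumed generic. As in \cite{Zh}, the twist of $\wt\pi$ by an unramified representation $\rho$ of $\GL_1$ or $\GL_2$ has $L$-function $L(s,\eta\otimes\rho)L(s,\eta^{-1}\otimes\rho)$. Put
$$u_1=\chi(p)\eta(p)q^{-1/2},\qquad u_2=\chi(p)\eta(p)^{-1}q^{-1/2},$$
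$$Y_1=b_1q^{3/2-3s},\qquad Y_2=b_2q^{3/2-3s},\qquad Y_3=Y_1Y_2.$$
Note that $u_1u_2=q^{-1}$. Write $H_n$ for the complete symmetric polynomial of degree $n$, with $H_n=0$ for $n<0$, and abbreviate $H_n(u_1,u_2)$ to $H_n(u)$.

Let $\wt W$ be the spherical $\psi^{-1}$-Whittaker function of $\wt\pi$ with $\wt W(1)=1$. Since $\mu_\psi^2=\chi$, the formula of Bump, Friedberg and Hoffstein \cite{BFH} reads
\begin{equation}\label{eq:bfh}
\mu_\psi(p^n)\wt W(t(p^n))=q^{-n/2}\big(H_n(u)-q^{-1}H_{n-1}(u)\big),\qquad n\in\BZ.
\end{equation}
Let $W_\tau$ be the spherical Whittaker function of $\tau$ for the character $r\mapsto\psi(2r)$, with $W_\tau(1)=1$. The normalized spherical section is given by $W_{f_s}(v'm\kappa)=|\det m|^{3s}W_\tau(m)$ for $v'\in V'$, $m\in M'$ and $\kappa\in G_2(\fo)$. Shintani's formula \cite{Sh} reads
\begin{equation}\label{eq:shintani}
W_{f_s}\big(\diag(p^k,p^l)\big)=q^{-2k-l}\,Y_3^l\,H_{k-l}(Y_1,Y_2),\qquad k,l\in\BZ.
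\end{equation}

Let $I(\wt W,W_{f_s},\phi)$ be the local version of \eqref{eq:unfolded}. In the coordinates \eqref{eq:coordinates}, the factor $\wt W(t(a))\phi(a+r)$ confines $a$ and $r$ to $\fo$. The integrand is right $J(\fo)$-invariant and $\gamma\in G_2(\fo)$, so \eqref{eq:bfh} gives
\begin{equation}\label{eq:series}
I(\wt W,W_{f_s},\phi)=\sum_{n\ge0}\big(H_n(u)-q^{-1}H_{n-1}(u)\big)\CJ(n),
\end{equation}
where
$$\CJ(n)=q^{2n}\int_{Z(F)}W_{f_s}\big(\diag(p^n,1)\,\gamma\zeta\gamma^{-1}\big)\psi_Z(\zeta)\,d\zeta.$$

\subsection{A Godement section}
Let $\Phi$ be the characteristic function of $\Mat_{7\times2}(\fo)$. We integrate right $\GL_2(\fo)$-invariant functions on $\GL_2(F)$ in the coordinates
\begin{equation}\label{eq:iwasawa}
m=\begin{pmatrix}1&r\\&1\end{pmatrix}\begin{pmatrix}p^k&\\&p^l\end{pmatrix},\qquad\int dm=\sum_{k,l\in\BZ}q^{k-l}\int_Fdr.
\end{equation}

\begin{lem}\label{lem:godement}
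For $m_0\in M'(F)$ and $g\in G_2(F)$,
$$L(3s-1/2,\tau)\,W_{f_s}(m_0g)=\int_{\GL_2(F)}\Phi(X(g)m)\,W_{f_s}(m_0m)\,dm.$$
\end{lem}

\begin{proof}
Write $g=v'm_1\kappa$ with $\kappa\in G_2(\fo)$. By \eqref{eq:equivariance}, $\Phi(X(g)m)=\Phi(X(1)m_1^{-1}m)$, so the substitution $m\mapsto m_1m$ reduces us to $g=1$. The integral is then over $\Mat_2(\fo)$. Its part with a given value of $|\det m|$ is a spherical Hecke operator applied to $W_\tau$, and the eigenvalues of these operators grow at most exponentially. So the integral equals $c\,W_{f_s}(m_0)$ for a constant $c$. Taking $m_0=1$ and using \eqref{eq:shintani}, we find
$$c=\sum_{k,l\ge0}q^{k-l}\,W_{f_s}\big(\diag(p^k,p^l)\big)\int_{\fp^{-l}}\psi(2r)\,dr=\sum_{k\ge0}q^{-k}H_k(Y_1,Y_2)=L(3s-1/2,\tau).\qedhere$$
\end{proof}

\subsection{Unramified calculation}
Insert Lemma \ref{lem:godement} into $\CJ(n)$. For $m$ as in \eqref{eq:iwasawa}, formula \eqref{eq:matrix} shows that the two columns of $X(\gamma\zeta\gamma^{-1})m$ are
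$$p^k\,(1,\ 0,\ y,\ 0,\ 0,\ -x,\ 0)\qquad\text{and}\qquad p^l\,(r,\ 1,\ z+ry,\ y,\ 0,\ y^2-rx,\ x).$$
They are integral exactly when $k,l\ge0$, $z\in-ry+\fp^{-l}$, and $(r,y,x)$ lies in
$$\Omega_{k,l}=\big\{(r,y,x):\ r\in\fp^{-l},\quad x,y\in\fp^{-\min(k,l)},\quad y^2-rx\in\fp^{-l}\big\}.$$
The integral over $z$ contributes $q^l$. With \eqref{eq:shintani} we obtain
\begin{equation}\label{eq:double}
L(3s-1/2,\tau)\,\CJ(n)=\sum_{k,l\ge0}q^{-k-l}\,Y_3^l\,H_{n+k-l}(Y_1,Y_2)\int_{\Omega_{k,l}}\psi(y+2p^nr)\,dr\,dy\,dx.
\end{equation}
The polynomial $Y_3^lH_{n+k-l}(Y_1,Y_2)$ is homogeneous of degree $n+k+l$ in $Y_1,Y_2$, and $\Omega_{k,l}$ has volume at most $q^{3l}$. So all the sums and integrals here, including the sum over $n$ in \eqref{eq:series}, converge absolutely and may be interchanged. Only terms with $n+k\ge l$ contribute.

\begin{lem}\label{lem:key}
If $k,l,n\ge0$ and $n+k\ge l$, then
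$$\int_{\Omega_{k,l}}\psi(y+2p^nr)\,dr\,dy\,dx=\begin{cases}q^l&\text{if }k=0\text{ or }l\le1,\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
The form $y^2-rx$ and the measure are invariant under the two one-parameter groups
$$S_c(r,y,x)=(r,\ y+cr,\ x+2cy+c^2r),\qquad T_c(r,y,x)=(r+2cy+c^2x,\ y+cx,\ x).$$
For $c=2p^n$ we have $c\in\fo$ and $c\,\fp^{-l}\subset\fp^{-\min(k,l)}$, so $S_{\pm c}$ preserve $\Omega_{k,l}$. Hence we may replace the integrand by $\psi(y)$.

For every $c\in\fo$, the map $T_c$ preserves $\Omega_{k,l}$ and multiplies $\psi(y)$ by $\psi(cx)$. Averaging over $c\in\fo$, we may restrict the integral to $x\in\fo$. Then $rx\in\fp^{-l}$ automatically, and the quadratic condition becomes $y^2\in\fp^{-l}$. What is left is the integral of $\psi(y)$ over the box
$$r\in\fp^{-l},\qquad y\in\fp^{-\min(k,\lfloor l/2\rfloor)},\qquad x\in\fo.$$
It equals $q^l$ if $\min(k,\lfloor l/2\rfloor)=0$, and it vanishes otherwise.
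\end{proof}

The pairs $(k,l)$ that survive form the quadrant $k,l\ge0$ with its translate by $(1,2)$ removed. Now $\sum_{l\ge0}Y_3^lH_{N-l}(Y_1,Y_2)=H_N(Y_1,Y_2,Y_3)$ and $Y_3^2=Y_1Y_2Y_3$. So \eqref{eq:double} becomes
$$L(3s-1/2,\tau)\,\CJ(n)=\sum_{k\ge0}q^{-k}C_{n+k},$$
where
\begin{equation}\label{eq:C}
C_N=H_N(Y_1,Y_2,Y_3)-q^{-1}Y_1Y_2Y_3\,H_{N-1}(Y_1,Y_2,Y_3).
\end{equation}
Substitute this in \eqref{eq:series}. The coefficient of $C_N$ is $\sum_{n=0}^Nq^{n-N}\big(H_n(u)-q^{-1}H_{n-1}(u)\big)$, which telescopes to $H_N(u)$. Thus
\begin{equation}\label{eq:single}
L(3s-1/2,\tau)\,I(\wt W,W_{f_s},\phi)=\sum_{N\ge0}H_N(u)\,C_N.
\end{equation}

\begin{lem}\label{lem:cauchy}
Let $Y_1,Y_2,Y_3$ be any sufficiently small complex numbers, and define $C_N$ by \eqref{eq:C}. Then
$$\sum_{N\ge0}H_N(u)\,C_N=\frac{\prod_{i<j}(1-q^{-1}Y_iY_j)}{\prod_{i=1}^3(1-u_1Y_i)(1-u_2Y_i)}.$$
\end{lem}

\begin{proof}
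By continuity we may take the $Y_i$ distinct and nonzero. The generating function $\sum_NC_NT^N$ is $(1-q^{-1}Y_1Y_2Y_3T)/\prod_i(1-Y_iT)$. Its partial fraction expansion gives
$$C_N=\sum_ic_iY_i^N,\qquad c_i=\frac{1-q^{-1}Y_jY_k}{(1-Y_j/Y_i)(1-Y_k/Y_i)},\qquad\{i,j,k\}=\{1,2,3\}.$$
So the left side is $\sum_ic_i/Q_i$, where
$$Q_i=(1-u_1Y_i)(1-u_2Y_i)=1-\lambda Y_i+q^{-1}Y_i^2,\qquad\lambda=u_1+u_2.$$
Regard $\lambda$ as a variable. At the zero $\lambda=Y_i^{-1}+q^{-1}Y_i$ of $Q_i$, we have $Q_j=(1-Y_j/Y_i)(1-q^{-1}Y_iY_j)\neq0$ for $j\ne i$. Hence $\sum_ic_i/Q_i$ is also the partial fraction expansion in $\lambda$ of the right side.
\end{proof}

It remains to name the factors in Lemma \ref{lem:cauchy}. For our values of the $Y_i$,
\begin{align*}
\textstyle\prod_{i=1}^2(1-u_1Y_i)(1-u_2Y_i)&=L(3s-1,\wt\pi\times(\chi\otimes\tau))^{-1},\\
(1-u_1Y_3)(1-u_2Y_3)&=L(6s-5/2,\wt\pi\otimes(\chi\otimes\omega_\tau))^{-1},\\
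1-q^{-1}Y_1Y_2&=L(6s-2,\omega_\tau)^{-1},\\
(1-q^{-1}Y_1Y_3)(1-q^{-1}Y_2Y_3)&=L(9s-7/2,\tau\otimes\omega_\tau)^{-1}.
\end{align*}
Together with \eqref{eq:single}, this proves the following statement and completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:unramified}
For the normalized unramified data of \S\ref{sec:data} and $\Re(s)\gg0$,
$$I(\wt W,W_{f_s},\phi)=\frac{L(3s-1,\wt\pi\times(\chi\otimes\tau))\,L(6s-5/2,\wt\pi\otimes(\chi\otimes\omega_\tau))}{L(3s-1/2,\tau)\,L(6s-2,\omega_\tau)\,L(9s-7/2,\tau\otimes\omega_\tau)}.$$
\end{prop}

\begin{rmk}
Our $\chi_v$ is $(\,\cdot\,,-1)_{F_v}$, which is how it is defined in \cite[\S1]{Zh} and used in \cite[\S4]{Zh}. The statement of \cite[Theorem 1.1]{Zh} calls it the nontrivial unramified quadratic character. That description applies when $q\equiv3\pmod4$. When $q\equiv1\pmod4$, the character $\chi_v$ is trivial.
\end{rmk}

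\end{document}
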